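\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\conv}{conv}

\title{Triangulating the lecture hall cone one point at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beck, Braun, K\"oppe, Savage and Zafeirakopoulos proved that the lecture hall cone has a regular, flag, unimodular triangulation. We give a short proof from the definitions. The cone is spanned by the compositions of $n$. When these are added in decreasing lexicographic order, each one attaches a single pyramid of height one. Neither chimney polytopes nor Gr\"obner bases are needed.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{lecture hall cone} is
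\[
L_n=\Bigl\{\lambda\in\R^n:\ 0\le\frac{\lambda_1}{1}\le\frac{\lambda_2}{2}\le\dots\le\frac{\lambda_n}{n}\Bigr\}.
\]
Put $\lambda_0=0$ and $\deg\lambda=\lambda_n-\lambda_{n-1}$. The rays of $L_n$ are generated by $(0,\dots,0,1)$ and by $(0,\dots,0,r,r+1,\dots,n)$ for $1\le r<n$. These $n$ vectors have degree one, so they are the vertices of the simplex
\[
Q_n=\{\lambda\in L_n:\ \deg\lambda=1\},
\]
and $L_n$ is the cone over $Q_n$. The main theorem of \cite{BBKSZ} is the following. (It is stated there for $R_n$, the image of $Q_n$ under the unimodular map that takes consecutive differences.)

\begin{theorem}[{\cite[Theorem 4.2]{BBKSZ}}]\label{main}
For every $n\ge1$, the simplex $Q_n$ has a regular, flag, unimodular triangulation.
\end{theorem}

\subsection*{Earlier proofs}
We know of two approaches.

The original proof, also given in \cite[Theorem 3.31]{HPPS}, writes $Q_n$ as a chimney polytope over $Q_{n-1}$ with a pyramid attached. It then applies the chimney theorem of Haase, Paffenholz, Piechnik and Santos \cite[Theorem 2.8 and Corollary 2.9]{HPPS}. That theorem carries most of the work: one pulls a triangulation back to a subdivision into prisms, refines the prisms, and proves the refinement regular, unimodular and flag. Caicedo, Juhnke and Poullot \cite{CJP} use the same two operations to treat many $s$-lecture hall simplices.

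Br\"and\'en and Solus \cite{BS} instead construct a quadratic Gr\"obner basis with squarefree initial ideal, for all sequences $s$ with differences in $\{0,1\}$. They prove the integer decomposition property, show that a collection of lattice points is lexicographically minimal when all its pairs are, and then apply Sturmfels' theorems on marked binomials and on initial ideals of toric ideals. The recent quadratic Gr\"obner basis of \cite{CCFL} exists for every $s$, but its initial ideal is not squarefree in general, so it does not give Theorem~\ref{main}.

\subsection*{What is new}
We show that attaching a pyramid, the easy step of the original proof, is enough by itself. The chimney decomposition and the chimney theorem are both replaced by Lemma~\ref{exchange}, an elementary statement about two compositions. No subdivision is ever refined, and no toric algebra is used. The proof, in Section~\ref{proof}, relies on no outside result. It also gives an explicit rule for the edges, which determine the triangulation. For completeness, Section~\ref{rest} gives short proofs of the other three theorems of \cite{BBKSZ}.

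Several ingredients are familiar. Compositions appear in \cite{BBKSZ} and \cite{BS}, and \cite{BS} also uses the lexicographic order and transfers of a unit between two coordinates. Lemma~\ref{pyramid} is a special case of the classical placing construction \cite{DRS}; compare the one-point extensions of \cite{CJP}. The function $f$ in Lemma~\ref{exchange} is modelled on the lexicographic inequalities of integer programming \cite{CDDR,Gupte}. What we claim as new is Lemma~\ref{exchange} and the resulting proof. We do not claim that the triangulation differs from all earlier ones.

\subsection*{Definitions}
A lattice simplex in $\R^n$ is \emph{unimodular} if its edge vectors at one vertex form a basis for the integer vectors in their linear span. Let $T$ be a triangulation with vertex set $V\subset\Z^n$, regarded as a simplicial complex that includes the empty simplex. It is
\begin{itemize}
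\item \emph{unimodular} if all its nonempty simplices are;
\item \emph{flag} if every set of pairwise adjacent vertices spans a simplex of $T$;
\item \emph{regular} if there are heights $\omega\colon V\to\R$ and, for each $\sigma\in T$, an affine function $g_\sigma$ such that $g_\sigma\le\omega$ on $V$, with equality exactly at the vertices of $\sigma$.
\end{itemize}
In the last case the maximal simplices are the domains of linearity of the convex function $\max_\sigma g_\sigma$ on $\conv V$. We call $T$ \emph{good} if it has all three properties.

\section{The proof}\label{proof}

A \emph{composition} (of $n$) is a vector $a=(a_1,\dots,a_k,0,\dots,0)\in\Z^n$ whose entries $a_1,\dots,a_k$ are positive and have sum $n$. For $x\in\R^n$ with coordinate sum $n$, put
\begin{equation}\label{coords}
\lambda_r=\text{the sum of the last $r$ entries of $x$}\quad(r<n),\qquad \lambda_n=\lambda_{n-1}+1 .
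\end{equation}
This is an affine bijection onto the hyperplane $\deg\lambda=1$, and it is bijective on lattice points. The compositions $(1,\dots,1,r,0,\dots,0)$, for $1\le r\le n$, map to the vertices of $Q_n$. Moreover, every composition maps into $Q_n$. Indeed, if $r<n$ and $\lambda_r>0$, then $\lambda_r<\lambda_{r+1}<\dots<\lambda_n\le n$. So $\lambda_r\le r$, and hence $\frac{\lambda_r}{r}\le\frac{\lambda_r+1}{r+1}\le\frac{\lambda_{r+1}}{r+1}$. We may therefore \emph{identify $Q_n$ with the convex hull of the compositions.}

Write $a\prec b$ if the last nonzero entry of $b-a$ is positive. This is a total order, and the largest composition is $(1,\dots,1)$.

\begin{lemma}\label{exchange}
For each composition $a\ne(1,\dots,1)$ there is an affine function $f$ with integer coefficients and $f(a)=0$ that has the following property. For every composition $b\succ a$, the vector $b-a$ is a sum of vectors $c-a$, where each $c\succ a$ is a composition with $f(c)=1$.
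\end{lemma}

\begin{proof}
Let $k<n$ be the number of nonzero entries of $a$, and let $j$ be the first index with $a_j\ge2$. Put
\[
f(x)=\sum_{l=j+1}^{k+1}w_l\,(x_l-a_l),\qquad\text{where } w_{j+1}=1\text{ and } w_{l+1}=a_lw_l .
\]
We use induction on $b$ in the order $\prec$. Let $i$ be the last index in $\{1,\dots,k+1\}$ with $b_i\ne a_i$. Then
\begin{equation}\label{above}
b_i>a_i,\qquad\text{and}\qquad b_r\ge a_r\ \text{ for all } r>i .
\end{equation}
This is clear if $b_{k+1}>0$, since then $i=k+1$. Otherwise both vectors vanish beyond position $k$, and \eqref{above} follows from $b\succ a$. In particular $b_1,\dots,b_i\ge1$. Since $a$ and $b$ have the same sum, $a_r>b_r\ge1$ for some $r<i$. Hence $j<i$, and entrywise
\begin{equation}\label{carry}
(b_{j+1},\dots,b_{i-1},b_i)\ \ge\ (1,\dots,1,a_i+1).
\end{equation}

If equality holds in \eqref{carry}, we take $c=b$, because the sum defining $f(b)$ telescopes:
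\[
f(b)=\sum_{l=j+1}^{i-1}(w_l-w_{l+1})+w_i=1 .
\]

Otherwise \eqref{carry} is strict in some position $l$ with $j<l\le i$. With $e_1,\dots,e_n$ the unit vectors, put
\[
c=a-e_j+e_l,\qquad d=b+e_j-e_l .
\]
These are compositions, because $a_j\ge2$, $b_l\ge2$ and $j<l\le k+1$. Since $j<l$, we have $a\prec c$ and $d\prec b$. By the choice of $l$, \eqref{above} still holds with $d$ in place of $b$, so $a\prec d$. As $b-c=d-a$, also $c\prec b$. Thus the induction hypothesis applies to both $c$ and $d$, and $b-a=(c-a)+(d-a)$.
\end{proof}

\begin{lemma}\label{pyramid}
Let $T$ be a good triangulation of a polytope $P$, with vertex set $V$. Let $a\notin V$ be a lattice point, and let $f$ be an affine function with integer coefficients and $f(a)=0$. Put $N=\{c\in V: f(c)=1\}$, and suppose that for every $b\in V$ the vector $b-a$ is a sum of vectors $c-a$ with $c\in N$. Then
\[
T'=T\cup\{\conv(a,\sigma):\ \sigma\in T\text{ has all its vertices in }N\}
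\]
is a good triangulation of $\conv(a,P)$.
\end{lemma}

\begin{proof}
The hypothesis gives $f\ge1$ on $P$. So $F=\conv N$ is the face of $P$ on which $f=1$ (possibly all of $P$), and it is triangulated by the simplices of $T$ with vertices in $N$. The hypothesis also puts $P$ inside the cone over $F$ with apex $a$, so every segment from $a$ to a point of $P$ meets $F$. Hence $\conv(a,P)$ is the union of $P$ and the pyramid $\conv(a,F)$. These two meet exactly in $F$, so $T'$ is a triangulation.

\emph{Unimodular.} Let $\sigma\subseteq F$ be a simplex of $T$ with a vertex $v$. The linear part of $f$ is $0$ on the edge vectors of $\sigma$ at $v$, and is $-1$ on $a-v$. So if a real combination of these vectors is integral, then the coefficient of $a-v$ is an integer. The other coefficients are then integers because $\sigma$ is unimodular.

\emph{Flag.} The only new edges join $a$ to $N$. So in a set of pairwise adjacent vertices, those other than $a$ span a simplex of $T$, and they lie in $N$ if the set contains $a$.

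\emph{Regular.} Keep the old heights and functions, and choose $\omega(a)>g_\sigma(a)$ for all $\sigma\in T$. For a new simplex $\conv(a,\sigma)$ use the function
\[
g_\sigma+\bigl(\omega(a)-g_\sigma(a)\bigr)(1-f).
\]
It equals $\omega(a)$ at $a$, equals $g_\sigma$ on $N$, and is less than $g_\sigma$ on $V\setminus N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Start with the single point $(1,\dots,1)$, and add the other compositions in decreasing order. When $a$ is added, the old vertex set is $V=\{b: b\succ a\}$, so Lemma~\ref{exchange} supplies the hypothesis of Lemma~\ref{pyramid}. We end with a good triangulation of the convex hull of all compositions, which is $Q_n$.
\end{proof}

\subsection*{The edges}
By construction, $a\prec b$ are adjacent exactly when $f(b)=1$, where $f$ is the function attached to $a$. This happens if and only if equality holds in \eqref{carry}, since otherwise $f(b)=f(c)+f(d)\ge2$. The simplices are the cliques of this graph. For example, for $n=4$ the construction starts at $1111$ and runs as follows, producing six tetrahedra.
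\[
\begin{array}{c|l|l}
a&f&N\\ \hline
1120&x_4&1111\\
1210&x_3+x_4-1&1111,\ 1120\\
2110&x_2+x_3+x_4-2&1111,\ 1120,\ 1210\\
1300&x_3&1111,\ 1210,\ 2110\\
2200&x_2+2x_3-2&1111,\ 2110,\ 1300\\
3100&x_2+x_3-1&1111,\ 2110,\ 2200\\
4000&x_2&1111,\ 1120,\ 2110,\ 3100
\end{array}
\]

\section{The Hilbert basis, reflexivity and the Eulerian polynomial}\label{rest}

Nothing in this section is needed for Theorem~\ref{main}. The Eulerian polynomial $A_m$ is defined by $\sum_{t\ge0}(t+1)^mz^t=A_m(z)/(1-z)^{m+1}$.

\begin{proposition}[{\cite[Theorems 5.3, 3.2 and 3.1]{BBKSZ}}]\leavevmode
\begin{enumerate}
\item[(a)] The Hilbert basis of $L_n$ consists of the vectors $(0,\dots,0,i_1,\dots,i_p,i_p+1)$ with $\{i_1<\dots<i_p\}\subseteq\{1,\dots,n-1\}$, where the empty set gives $(0,\dots,0,1)$.
\item[(b)] For $n\ge2$, the simplex $Q_n$ is a pyramid of height one over its facet $\lambda_1=0$, and this facet is a lattice translate of a reflexive simplex.
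\item[(c)] We have $\sum_{\lambda\in L_n\cap\Z^n}z^{\deg\lambda}=A_{n-1}(z)/(1-z)^n$. Thus $Q_n$ and the facet in \textup{(b)} both have $h^*$-polynomial $A_{n-1}(z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The listed vectors are the images of the compositions under \eqref{coords}, so they are the vertices of our triangulation. The edge vectors at a vertex of a maximal simplex form a basis of the lattice $\{\lambda\in\Z^n:\deg\lambda=0\}$, so the vertices of that simplex form a basis of $\Z^n$. The cones over these simplices cover $L_n$. Hence the listed vectors generate the monoid $L_n\cap\Z^n$. They have degree one, so none is redundant.

(b) The only vertex with $\lambda_1\ne0$ is $(1,2,\dots,n)$, and it has $\lambda_1=1$. In the affine space $\{\lambda_1=0,\ \deg\lambda=1\}$, the opposite facet is defined by the inequalities $r\lambda_{r+1}-(r+1)\lambda_r\ge0$ for $1\le r<n$. At the lattice point $(0,1,\dots,n-1)$ of that space, each of these integral forms equals $r^2-(r^2-1)=1$. With this point as origin, the polar dual of the facet is therefore a lattice polytope.

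(c) The case $n=1$ is trivial, so let $n\ge2$. Let $C_m(M)$ be the number of $\lambda\in L_m\cap\Z^m$ with $\lambda_m\le M$. We first prove the formula of Corteel, Lee and Savage \cite{CLS}:
\[
C_m(mt+r)=(t+1)^{m-r}(t+2)^r\qquad(t\ge0,\ 0\le r\le m).
\]
The pairs $(t,m)$ and $(t+1,0)$ give the same statement, and the formula is clear if $m=1$ or $mt+r=0$. Otherwise write $M=mt+r$ with $1\le r\le m$. When $\lambda_m=M$, the last inequality of $L_m$ reads $\lambda_{m-1}\le\lfloor(m-1)M/m\rfloor=(m-1)t+r-1$. By induction on $m$ and $M$,
\begin{align*}
C_m(M)&=C_m(M-1)+C_{m-1}\bigl((m-1)t+r-1\bigr)\\
&=(t+1)^{m-r+1}(t+2)^{r-1}+(t+1)^{m-r}(t+2)^{r-1}=(t+1)^{m-r}(t+2)^r .
\end{align*}
Now if $\deg\lambda=t$, the last inequality of $L_n$ reads $\lambda_{n-1}\le(n-1)t$. So $L_n$ has $C_{n-1}((n-1)t)=(t+1)^{n-1}$ lattice points of degree $t$, which gives the series. Finally, each lattice point of $L_n$ is uniquely the sum of one with $\lambda_1=0$ and a nonnegative integer multiple of $(1,2,\dots,n)$. So the facet has Ehrhart series $A_{n-1}(z)/(1-z)^{n-1}$.
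\end{proof}

\end{document}
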